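\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\L{\mathcal{L}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\Be{\mathcal{B}}
\DeclareMathOperator*{\res}{res}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{known}{\hspace*{\parindent}Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{A short proof of the expansion of the delta neutral $H$ function of Fox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} Karp and Prilepkina expanded the delta neutral $H$ function in a series about its positive singular point. We give a short proof of this expansion which needs neither inverse factorial series nor Braaksma's continuation theorem. The logarithm of the normalized integrand is the Laplace transform of an elementary meromorphic function, and it suffices to exponentiate this function with respect to convolution. The radius of convergence claimed originally is known to be too large for some small scaling factors. We determine exactly when the original claim holds and find the true radius in all other cases.}
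\end{center}

\bigskip

\paragraph{1. Introduction and preliminaries.} N{\o}rlund \cite{Norlund} showed in 1955 that Meijer's function $G^{p,0}_{p,p}(t)$ is the product of a power of $t$, a power of $1-t$ and a power series in $1-t$ with computable coefficients. The series converges for $|1-t|<1$, because the function solves a Fuchsian equation whose only singular points are $0$, $1$ and $\infty$. This paper concerns the extension of his result to Fox's $H$ function, for which such an equation is not available in general.

Let $\A=(A_1,\ldots,A_p)$ and $\B=(B_1,\ldots,B_q)$ have positive components, and let $\a\in\C^p$, $\b\in\C^q$. We assume throughout that the parameters are delta neutral, that is,
\begin{equation}\label{eq:balance}
\Delta=\sum\nolimits_{j=1}^{q}B_j-\sum\nolimits_{k=1}^{p}A_k=0.
\end{equation}
Following \cite{KP}, put
\begin{gather*}
W(z)=\frac{\prod_{k=1}^{p}\Gamma(A_kz+a_k)}{\prod_{j=1}^{q}\Gamma(B_jz+b_j)},\qquad
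\mu=\sum_{j=1}^{q}b_j-\sum_{k=1}^{p}a_k+\frac{p-q}{2},
\\
\rho=\prod_{k=1}^{p}A_k^{A_k}\prod_{j=1}^{q}B_j^{-B_j},\qquad
\nu=(2\pi)^{(p-q)/2}\prod_{k=1}^{p}A_k^{a_k-1/2}\prod_{j=1}^{q}B_j^{1/2-b_j}.
\end{gather*}
For $0<|t|<1$ the delta neutral $H$ function is
\begin{equation}\label{eq:Fox}
H(\rho t)=H_{q,p}^{p,0}\left(\rho t\left|\begin{array}{l}(\B,\b)\\(\A,\a)\end{array}\right.\right)
=\frac{1}{2\pi i}\int_{\L}W(z)(\rho t)^{-z}dz,
\end{equation}
where $\L$ is a left loop around the poles of $W$, see \cite[sections~1.1, 1.2]{KilSaig}. We take for $\L$ the positively oriented boundary of the half-strip $\Pi=\{\Re z<h,\ |\Im z|<h\}$ with $h$ large. Powers and logarithms have their principal values.

The main result of Karp and Prilepkina \cite[Theorem~1]{KP} is the expansion
\begin{equation}\label{eq:main}
H(\rho t)=\nu t^{\theta+1}(1-t)^{\mu-1}\sum_{n=0}^{\infty}d_n(1-t)^n
\end{equation}
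for real $\a$, $\b$, $\theta$, with two formulas for $d_n$ and the assertion that the series converges for $|1-t|<1$. As they explain, Gupta and Tang \cite{GuptTang} had obtained a series of this type without proving its convergence. The proof in \cite{KP} rests on an inverse factorial series for $W$. That series was derived in \cite{KPfactorial} from Gevrey estimates, the Watson--Nevanlinna--Sokal theorem and N{\o}rlund's theory of factorial series.

Karp \cite{Karp} later observed that a restriction on the parameters is missing from these papers. Indeed, \emph{the assertion about the disk $|1-t|<1$ is false for some parameters}, as the example in section~3 shows. With
$$
\kappa=\min(A_1,\ldots,A_p,B_1,\ldots,B_q),
$$
the corrected statement \cite[Theorem~6]{Karp} gives convergence for $|1-t|<1$ if $\kappa\ge1/6$, and for $|1-t|<2\sin(\pi\kappa)$ otherwise. Karp's proof is the simplest one known to us. He adapts the proof of Braaksma's continuation theorem \cite{Braaksma} to treat $\mu=1$, computes a Hadamard order by singularity analysis, and recovers the factorial series from a theorem of N{\o}rlund. The coefficients and the passage to general $\mu$ are then taken from \cite{KP,KPfactorial}. This route also yields the convergence abscissa of the factorial series, which we do not consider.

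Our first purpose is to prove (\ref{eq:main}) directly, for all complex $\a$, $\b$, $\theta$ and with both formulas for $d_n$. The proof is built on the elementary meromorphic function
\begin{equation}\label{eq:P}
P(x)=\sum_{k=1}^{p}\frac{e^{-a_kx/A_k}}{1-e^{-x/A_k}}-\sum_{j=1}^{q}\frac{e^{-b_jx/B_j}}{1-e^{-x/B_j}}.
\end{equation}
By (\ref{eq:balance}) it is regular at the origin, so its poles are among the nonzero integer multiples of $2\pi iA_k$ and $2\pi iB_j$. Let $\omega$ be the smallest modulus of a pole, with $\omega=\infty$ if there are none. Thus $\omega\ge2\pi\kappa$. Put
\begin{equation}\label{eq:R}
R=\begin{cases}1,&\omega\ge\pi/3,\\ 2\sin(\omega/2),&\omega<\pi/3.\end{cases}
\end{equation}
In section~2 we establish (\ref{eq:main}) in the disk $|1-t|<R$, which contains Karp's disk. Convergence comes from the one-line estimate (\ref{eq:bound}) for convolution powers. Apart from standard complex analysis, we use only Laplace inversion, Watson's lemma and three classical formulas for the gamma function.

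Our second purpose is to show, in section~3, that $R$ is the exact radius of convergence whenever $R<1$. Hence the original statement of \cite{KP} is true if and only if $\omega\ge\pi/3$, and our proof covers every case in which it is true. We have not found this criterion in the literature.

The ingredients of the proof are not new. The function $P(-\log u)$ is the kernel of the integral equation for $H$ found by Karp and Prilepkina \cite{KPmonotone} in their study of the logarithmic complete monotonicity of $W$. Exponentiation with respect to convolution in a star-shaped domain is a standard device of Borel summation and of \'{E}calle's resurgence theory. We refer to Sauzin \cite{Sauzin} for an exposition, and to \cite{SauzinGamma} for the case of a single gamma function. Termwise inversion of the asymptotic series of $W$, which formally gives our Lemma~\ref{lm:log}, goes back to Box \cite{Box}. Borel summation also appears in \cite{KPfactorial}, but through a general theorem which does not locate the singularities. Our observation is that exponentiating the explicit kernel does locate them, and that factorial series are then unnecessary.

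\paragraph{2. The expansion of the $H$ function.} The Bernoulli--N{\o}rlund polynomials are generated by
\begin{equation}\label{eq:Bernoulli}
\left(\frac{u}{e^u-1}\right)^{\sigma}e^{au}=\sum_{k=0}^{\infty}\Be^{(\sigma)}_k(a)\frac{u^k}{k!},
\end{equation}
and $\Be_k=\Be_k^{(1)}$ are the Bernoulli polynomials. As in \cite{KP}, set $l_0=1$ and, for $m,r\ge1$,
\begin{equation}\label{eq:ql}
q_m=\frac{(-1)^{m+1}}{m+1}\left[\sum_{k=1}^p\frac{\Be_{m+1}(a_k)}{A_k^m}-\sum_{j=1}^q\frac{\Be_{m+1}(b_j)}{B_j^m}\right],
\quad l_r=\frac1r\sum_{m=1}^{r}q_ml_{r-m}.
\end{equation}
Differentiation shows that this recurrence is equivalent to the identity of formal power series
\begin{equation}\label{eq:formal}
\sum_{r=0}^{\infty}l_ry^r=\exp\left(\sum_{m=1}^{\infty}\frac{q_m}{m}y^m\right).
\end{equation}
Expanding each term of (\ref{eq:P}) by (\ref{eq:Bernoulli}) with $\sigma=1$, we find that $P(0)=\mu$ and
\begin{equation}\label{eq:phi}
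\varphi(x):=\frac{P(x)-\mu}{x}=\sum_{m=1}^{\infty}\frac{q_m}{m!}x^{m-1},\qquad |x|<\omega.
\end{equation}
The function $\varphi$ grows at most exponentially on $[0,\infty)$. It is holomorphic in the domain
$$
\Omega=\C\setminus\{iy:\ y\in\R,\ |y|\ge\omega\},
$$
which is star-shaped with respect to the origin. Write $\widehat f(z)=\int_0^\infty e^{-zx}f(x)dx$. The first lemma is Binet's formula for the normalized ratio
$$
U(z)=\frac{z^{\mu}W(z)}{\nu\rho^{z}}.
$$

\begin{lemma}\label{lm:Binet}
For sufficiently large $h$ the function $U$ is holomorphic and bounded outside $\Pi$, and $U(z)=\exp\widehat\varphi(z)$ for $\Re z\ge h$. Moreover,
\begin{equation}\label{eq:asymp}
U(z)\sim\sum_{r=0}^{\infty}l_rz^{-r}\quad\text{as }z\to+\infty.
\end{equation}
\end{lemma}

\textbf{Proof.} We use Stirling's formula in the form \cite[chapter~8, \S4]{Olver}
$$
\log\Gamma(z)=\left(z-\frac12\right)\log z-z+\frac12\log(2\pi)+\int_0^\infty\frac{\{u\}(1-\{u\})}{2(z+u)^2}du,
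$$
where $|\arg z|<\pi$ and $\{u\}$ is the fractional part of $u$. The integral is $O(1/\delta)$, where $\delta$ is the distance from $z$ to $(-\infty,0]$. Hence, for fixed $A>0$ and $a\in\C$,
$$
\Gamma(Az+a)=\sqrt{2\pi}\,(Az)^{Az+a-1/2}e^{-Az}\bigl(1+O(1/\delta)\bigr),\qquad\delta\to\infty.
$$
By (\ref{eq:balance}) this gives $U(z)=1+O(1/\delta)$. The first claim follows, as $\delta\ge h$ outside $\Pi$.

Next, Gauss's integral \cite[(5.9.12)]{NIST} for $\psi=\Gamma'/\Gamma$ and Frullani's integral read
$$
\psi(z)=\int_0^\infty\left(\frac{e^{-u}}{u}-\frac{e^{-zu}}{1-e^{-u}}\right)du,\qquad
\log z=\int_0^\infty\frac{e^{-u}-e^{-zu}}{u}du
$$
for $\Re z>0$. On substituting $u=x/A$ they yield, for large $\Re z$,
$$
A\psi(Az+a)-A\log(Az)=\int_0^\infty e^{-zx}\left(\frac Ax-\frac{e^{-ax/A}}{1-e^{-x/A}}\right)dx.
$$
Add these identities for the numerator of $W$ and subtract those for the denominator. By (\ref{eq:balance}) the result is $W'/W-\log\rho=-\widehat P$, so that $U'/U=\mu/z-\widehat P=\widehat\varphi\,'$. Thus $U\exp(-\widehat\varphi)$ is constant, and letting $z\to+\infty$ shows that the constant is $1$. Finally, Watson's lemma and (\ref{eq:phi}) give $\widehat\varphi(z)\sim\sum_{m\ge1}(q_m/m)z^{-m}$, and (\ref{eq:asymp}) follows from (\ref{eq:formal}). $\hfill\square$

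\medskip

We shall need the convolution
$$
(f_1*f_2)(x)=x\int_0^1f_1(ux)f_2((1-u)x)\,du,
$$
which the Laplace transform turns into a product. If $f_1$ and $f_2$ are holomorphic in a domain star-shaped with respect to the origin, then so is $f_1*f_2$. Induction on $n$ gives
\begin{equation}\label{eq:bound}
|f^{*n}(x)|\le\frac{M^n|x|^{n-1}}{(n-1)!},\qquad M=\max_{0\le u\le1}|f(ux)|.
\end{equation}
For $\Re\alpha,\Re\beta>0$ the functions $e_\alpha(x)=x^{\alpha-1}/\Gamma(\alpha)$ satisfy $\widehat e_\alpha(z)=z^{-\alpha}$ and $e_\alpha*e_\beta=e_{\alpha+\beta}$. In particular, Taylor series written in the basis $e_1,e_2,\ldots$ are convolved just as series in $y,y^2,\ldots$ are multiplied. For $\lambda\in\C$ put
\begin{equation}\label{eq:F}
F_\lambda(x)=\sum_{r=0}^{\infty}\frac{l_rx^r}{\Gamma(\lambda+r)}.
\end{equation}

\begin{lemma}\label{lm:log}
The series $F_\mu$ converges for $|x|<\omega$ and its sum extends holomorphically to $\Omega$. For $\Re x>0$, $|\Im x|<\pi$ we have
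\begin{equation}\label{eq:Hlog}
H(\rho e^{-x})=\nu x^{\mu-1}F_\mu(x).
\end{equation}
\end{lemma}

\textbf{Proof.} By (\ref{eq:bound}) the series
$$
g=\sum_{n=1}^{\infty}\frac{\varphi^{*n}}{n!}
$$
converges locally uniformly in $\Omega$, so $g$ is holomorphic there. Since $\varphi=\sum_{m\ge1}(q_m/m)e_m$ near the origin, (\ref{eq:formal}) shows that the Taylor series of $g$ is $\sum_{r\ge1}l_re_r$. For large $h$ the norm $\int_0^\infty e^{-hx}|f(x)|dx$ is finite at $f=\varphi$. It is submultiplicative under convolution, so the series defining $g$ converges in this norm too. Therefore $1+\widehat g=\exp\widehat\varphi=U$ for $\Re z\ge h$.

Choose an integer $N\ge0$ such that $\lambda=\mu+N$ has real part greater than $1$. The formula
$$
F_\lambda(x)=\frac{1}{\Gamma(\lambda)}\left(1+x\int_0^1u^{\lambda-1}g((1-u)x)\,du\right)
$$
holds for $|x|<\omega$ by termwise integration, and it continues $F_\lambda$ to $\Omega$. It says that $x^{\lambda-1}F_\lambda=e_\lambda+e_\lambda*g$ on $(0,\infty)$. The Laplace transform of this continuous function is $z^{-\lambda}U(z)$, which is absolutely integrable on the line $\Re z=h$. By the inversion formula, for $x>0$,
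\begin{equation}\label{eq:inversion}
x^{\lambda-1}F_\lambda(x)=\frac{1}{2\pi i}\int_{h-i\infty}^{h+i\infty}z^{-\lambda}U(z)e^{zx}dz=\frac{1}{2\pi i}\int_{\L}z^{-\lambda}U(z)e^{zx}dz.
\end{equation}
The line may be bent into $\L$ because the integrand is holomorphic and $O(|z|^{-\Re\lambda})$ in the two quadrants $\Re z\le h$, $|\Im z|\ge h$.

On $\L$ the factor $e^{zx}$ decays exponentially, locally uniformly in the half-plane $\Re x>0$. Hence the outer members of (\ref{eq:inversion}) agree in this half-plane, and we may differentiate them $N$ times. The right hand side becomes $H(\rho e^{-x})/\nu$ by (\ref{eq:Fox}). On the left, (\ref{eq:F}) gives
$$
F_{\alpha-1}=(\alpha-1)F_\alpha+xF_\alpha',\quad\text{that is,}\quad (x^{\alpha-1}F_\alpha)'=x^{\alpha-2}F_{\alpha-1},
$$
for $\alpha=\lambda,\lambda-1,\ldots,\mu+1$. So $F_\mu$ is holomorphic in $\Omega$, and the left hand side becomes $x^{\mu-1}F_\mu(x)$. $\hfill\square$

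\medskip

It remains to change the variable and identify the coefficients. Define the non-central Stirling numbers $s_\sigma(n,r)$ by
\begin{equation}\label{eq:Stirling}
(z+\sigma)_n=\sum_{r=0}^{n}s_\sigma(n,r)z^r,\qquad (a)_n=a(a+1)\cdots(a+n-1).
\end{equation}
Given $\theta\in\C$, set $c_0=1$ and, for $m,r\ge1$,
$$
\widetilde q_m=q_m+\frac{(-1)^{m+1}}{m+1}\bigl[\Be_{m+1}(\theta+\mu)-\Be_{m+1}(\theta+1)\bigr],\quad
c_r=\frac1r\sum_{m=1}^{r}\widetilde q_mc_{r-m}.
$$
The following formula of Tricomi and Erd\'{e}lyi \cite{TE}, see also \cite[(5.11.13), (5.11.17)]{NIST}, serves only to match the two expressions for $d_n$.

\begin{known}\label{th:TE}
For fixed $\alpha,\beta\in\C$ and $z\to+\infty$,
$$
\frac{\Gamma(z+\alpha)}{\Gamma(z+\beta)}\sim\sum_{k=0}^{\infty}\binom{\alpha-\beta}{k}\Be_k^{(\alpha-\beta+1)}(\alpha)\,z^{\alpha-\beta-k}.
$$
\end{known}

We can now state the theorem of Karp and Prilepkina with the radius $R$ from (\ref{eq:R}).

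\begin{theorem}\label{th:main}
Let $\Delta=0$ and $\theta\in\C$. For every $n\ge0$ the expressions
\begin{align}
d_n&=\frac{1}{\Gamma(\mu+n)}\sum_{r=0}^{n}c_rs_{\theta+\mu}(n,r),\label{eq:d1}\\
d_n&=\sum_{r+k=n}\frac{(-1)^kl_r}{k!\,\Gamma(\mu+r)}\Be_k^{(n+\mu)}(-\theta)\label{eq:d2}
\end{align}
coincide. The series $\sum_{n\ge0}d_n(1-t)^n$ converges in the disk $|1-t|<R$, and expansion \emph{(\ref{eq:main})} holds at all points of this disk with $|t|<1$. In particular, if $\kappa\ge1/6$, these claims hold for the disk $|1-t|<1$.
\end{theorem}

\textbf{Remark.} The right hand side of (\ref{eq:main}) therefore continues $H(\rho t)$ analytically to the disk $|1-t|<R$, and any branching comes from the factor $(1-t)^{\mu-1}$. If $\mu$ is an integer, the continuation is holomorphic in the whole disk, since $d_n=0$ for $n+\mu\le0$.

\textbf{Proof.} For $|1-t|<1$ put $w=1-t$ and $x=-\log t$. If $x\notin\Omega$, then $x=iy$ with $\omega\le|y|<\pi/2$, so that $|w|=2\sin(|y|/2)\ge R$. Also, $x/w=\int_0^1(1-uw)^{-1}du$ is holomorphic and has positive real part. By Lemma~\ref{lm:log} the function
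\begin{equation}\label{eq:Phi}
\Phi(w)=e^{(\theta+1)x}(x/w)^{\mu-1}F_\mu(x)
\end{equation}
is thus holomorphic for $|w|<R$. If in addition $|t|<1$, then $x$ and $w$ lie in the right half-plane, and (\ref{eq:Hlog}) reads $H(\rho t)=\nu t^{\theta+1}w^{\mu-1}\Phi(w)$. The substitution $w=1-e^{-x}$ shows that the $n$-th Taylor coefficient of $\Phi$ is
$$
\res_{w=0}\frac{\Phi(w)}{w^{n+1}}=\res_{x=0}\left[e^{\theta x}\left(\frac{x}{1-e^{-x}}\right)^{n+\mu}\frac{F_\mu(x)}{x^{n+1}}\right].
$$
By (\ref{eq:F}) and (\ref{eq:Bernoulli}) with $u=-x$, $a=-\theta$, this is the number (\ref{eq:d2}). This proves the convergence and the expansion.

To compare (\ref{eq:d1}) with (\ref{eq:d2}), multiply $W(z)$ by $\Gamma(z+\theta+\mu)/\Gamma(z+\theta+1)$. The new ratio is delta neutral and has the same $\rho$ and $\nu$, while $\mu$, $q_m$, $l_r$ turn into $1$, $\widetilde q_m$, $c_r$. Applying (\ref{eq:asymp}) to it and multiplying by $(z+\theta+\mu)_n/z$, we get
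$$
z^{-\mu}U(z)\frac{\Gamma(z+\theta+\mu+n)}{\Gamma(z+\theta+1)}\sim(z+\theta+\mu)_n\sum_{r=0}^{\infty}c_rz^{-r-1},\qquad z\to+\infty.
$$
Equate the coefficients of $1/z$, using (\ref{eq:asymp}) and Theorem~\ref{th:TE} on the left and (\ref{eq:Stirling}) on the right:
$$
\sum_{r+k=n}l_r\frac{(\mu+r)_k}{k!}\Be_k^{(n+\mu)}(n+\mu+\theta)=\sum_{r=0}^{n}c_rs_{\theta+\mu}(n,r).
$$
Replacing $u$ by $-u$ in (\ref{eq:Bernoulli}) gives $\Be_k^{(\sigma)}(\sigma+\theta)=(-1)^k\Be_k^{(\sigma)}(-\theta)$. Moreover, $(\mu+r)_k/\Gamma(\mu+n)=1/\Gamma(\mu+r)$ for $r+k=n$ and every complex $\mu$. So multiplication by $1/\Gamma(\mu+n)$ turns the left hand side into (\ref{eq:d2}) and the right hand side into (\ref{eq:d1}). $\hfill\square$

\paragraph{3. The exact radius of convergence.} The construction of Lemma~\ref{lm:log} can be reversed by taking the convolution logarithm. This shows that Theorem~\ref{th:main} cannot be improved when $R<1$.

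\begin{theorem}\label{th:sharp}
Let $\Delta=0$ and $\theta\in\C$. If $\omega<\pi/3$, then the radius of convergence of $\sum_{n\ge0}d_nw^n$ equals $2\sin(\omega/2)$. Consequently, the series in \emph{(\ref{eq:main})} converges in the whole disk $|1-t|<1$ if and only if $P$ has no poles in the disk $|x|<\pi/3$.
\end{theorem}

\textbf{Proof.} Suppose that $\omega<\pi/3$ and that the radius exceeds $R=2\sin(\omega/2)$. The map $w=1-e^{-x}$ sends the segment $[-i\omega,i\omega]$ into the disk $|w|\le R<1$. Solving (\ref{eq:Phi}) for $F_\mu$ therefore continues this function to a neighborhood of the segment, including the points $\pm i\omega$. All other points of the circle $|x|=\omega$ lie in $\Omega$. Hence the series $F_\mu$ converges in a disk $|x|<\omega'$ with $\omega'>\omega$. So does $g=\sum_{r\ge1}l_re_r$, because $|\Gamma(\mu+r)/\Gamma(r)|^{1/r}\to1$. By (\ref{eq:bound}) the function
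$$
\sum_{n=1}^{\infty}\frac{(-1)^{n-1}}{n}g^{*n}
$$
is holomorphic in the same disk. Taking logarithms in (\ref{eq:formal}), we see that its Taylor series is $\sum_{m\ge1}(q_m/m)e_m$, which is that of $\varphi$. This is impossible, since $\varphi$ has a pole of modulus $\omega$. Both claims now follow from Theorem~\ref{th:main}. $\hfill\square$

\medskip

\textbf{Remark.} Take $p=q=1$, $A_1=B_1=1/8$, $a_1=0$, so that $\rho=1$. Summing the residues in (\ref{eq:Fox}) gives $H(t)=8(1-t^8)^{b_1-1}/\Gamma(b_1)$. For $b_1=1/2$ and $\theta=-1$ we obtain
$$
\sum_{n=0}^{\infty}d_n(1-t)^n=\sqrt{8/\pi}\,(1+t+\cdots+t^7)^{-1/2}.
$$
The radius of convergence is $2\sin(\pi/8)=0.765\ldots$, so the series diverges at $t=1/5$, contrary to the original statement in \cite{KP}. For $b_1=2$, on the other hand, $P(x)=1+e^{-8x}$ is entire and $R=1$, although $\kappa=1/8$. The number $2\sin(\pi\kappa)$ in \cite[Theorem~6]{Karp} is thus in general a lower bound for the radius. For $\kappa<1/6$ it is exact unless the poles of the terms of (\ref{eq:P}) cancel at both points $\pm2\pi i\kappa$. In particular, it is exact when only one of the scaling factors equals $\kappa$.

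\end{document}
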